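\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Ch}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\git}{/\!\!/}
\newcommand{\td}{\widetilde}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\WOrb}{WOrb}
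\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\val}{val}

\title{The Chow quotient of the space of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all cycles in $\P^{19}$ that are limits of $\PGL_4$ orbit closures of general cubic surfaces. We deduce that the normalization of Kapranov's Chow quotient of $\P^{19}$ by $\PGL_4$ is the stable pair compactification of the moduli space of cubic surfaces with their 27 lines, and that the Chow quotient itself is not normal.
\end{abstract}

\maketitle

\section{Introduction}

The cubic surfaces isomorphic to a given general one sweep out a 15-dimensional subvariety of $\P^{19}$. Deopurkar, Patel, and Tseng found its equivariant class and proved that its degree is $96120$ \cite{DPT}. As the surface varies, these subvarieties move in a 4-dimensional family, and when the surface becomes special, they break into pieces. What are the pieces? For instance, what becomes of the orbit closure as a cubic surface moves in a general pencil towards
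\begin{enumerate}[(A)]
\item the Fermat cubic?
\item Cayley's cubic with four nodes?
\item the cubic $xyz+w^3=0$?
\end{enumerate}
We determine the limit for every one-parameter degeneration of a general cubic surface. In these three cases, it has $2$, $7$, and $1$ irreducible components.

The general orbit closures and their limits are the points of a projective fourfold $\Ch$, the \emph{Chow quotient} of $\P^{19}$ by $\PGL_4$ \cite{Kap}. Its definition involves no choices and does not mention the 27 lines. The lines lead to a second canonical compactification. Let $Y$ be the moduli space of smooth cubic surfaces with a marking of their lines. Hacking, Keel, and Tevelev described its compactification $\td Y$ by the stable pairs of Koll\'ar, Shepherd-Barron, and Alexeev, where the boundary divisor is the sum of the 27 lines \cite{HKT}. The Weyl group $W(E_6)$ acts on $\td Y$ by changing the marking. Our main result says that the two constructions agree.

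\begin{theorem}\label{thm:main}
The rational map that sends a marked cubic surface to its orbit closure extends to a finite morphism $\td Y\to\Ch$. The induced morphism
\[
\td Y/W(E_6)\longrightarrow \Ch
\]
is the normalization of the Chow quotient.
\end{theorem}

\subsection{Limits of orbit closures}
Aluffi and Faber computed the degrees of the orbit closures of all plane curves \cite{AF}. Lee, Patel, and Tseng then studied how these orbit closures break \cite{LPT}. They found the limit for several natural families, such as a curve acquiring nodes and cusps or a quartic approaching a double conic. Deopurkar and Patel treated collisions of ramification points of linear series on $\P^1$ \cite{DP}. For cubic surfaces, the behavior of orbits under specialization is among the directions proposed in \cite{DPT}.

Theorem~\ref{thm:main} rests on a list of all the limits. Let $\Orb(X)$ be the orbit closure of a cubic surface $X$. Call $X$ \emph{full} if $\Aut(X)$ is finite, and in that case set $\WOrb(X)=|\Aut(X)|\cdot\Orb(X)$. We need the following full surfaces, each named after its worst singularity:
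\begin{align*}
X_{A_2}(j,j')&\colon\ xyz+w^3+px^2w+qx^3+p'y^2w+q'y^3=0,\\
X_{A_3}(r)&\colon\ xyw+(x+y)z^2+ax^3+by^3=0,\\
X_{A_4}&\colon\ x(yw+z^2)+y^2z+x^3=0,\\
X_{D_4}&\colon\ x^2w+y^3+z^3+xyz=0.
\end{align*}
Here $j=[p^3:q^2]$, $j'=[p'^3:q'^2]$, and $r=a/b$ are points of $\P^1$. Let $e(X)$ be the number of Eckardt points of $X$. Let $\ell(X)$ be the number of lines on $X$ that pass through a node and through no other singular point.

A \emph{degeneration} is a family of general cubic surfaces over a punctured disk. A \emph{model} is a way of filling in the puncture by a cubic surface, called its \emph{reduction} (Definition~\ref{def:model}). Two nodes of a reduction have a \emph{ratio} in $\P^1$, which compares the rates at which they are smoothed (Definition~\ref{def:ratio}). Exchanging the two nodes inverts the ratio.

\begin{theorem}\label{thm:cycles}
Let $S$ be a degeneration.
\begin{enumerate}
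\item It has one or three models whose reductions are full and semistable. If there is one, its reduction is stable. If there are three, their reductions are $X_{A_2}(j_2,j_3)$, $X_{A_2}(j_1,j_3)$, and $X_{A_2}(j_1,j_2)$ for some $j_1,j_2,j_3\in\P^1$.
\item Denote these reductions by $X_i$. Let $r_k$ run over the ratios of all unordered pairs of nodes lying on the same $X_i$. Then the limit of the orbit closure of $S$ is the cycle
\[
\sum_i\WOrb(X_i)+\sum_k\WOrb\big(X_{A_3}(r_k)\big)+\alpha\WOrb(X_{A_4})+\beta\WOrb(X_{D_4}),
\]
where
\begin{align*}
\alpha&=\textstyle\sum_i\ell(X_i)+2\,\#\{k\mid r_k=0\text{ or }\infty\},\\
\beta&=\textstyle\sum_i e(X_i)+\#\{k\mid r_k=1\}.
\end{align*}
\end{enumerate}
\end{theorem}

In particular, every component of every limit is the closure of a single orbit. Kapranov's general criterion for this \cite[\S0.3]{Kap} excludes unipotent stabilizers, which do occur among cubic surfaces.

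\subsection{Chow quotients and stable pairs}
The prototype for Theorem~\ref{thm:main} is Kapranov's theorem that the Chow quotient of $(\P^1)^n$ by $\PGL_2$ is $\overline M_{0,n}$ \cite{Kap}. Chow quotients of spaces of hyperplane arrangements also carry families of stable pairs \cite{HKT06}. Both are torus quotients in disguise, through the Gelfand--MacPherson correspondence, so their limit cycles are governed by subdivisions of polytopes \cite{KSZ}. Other work treats configurations up to translation and homothety \cite{GG} and rational self-maps of $\P^1$ \cite{Got}. We are not aware of an earlier determination of the Chow quotient for hypersurfaces of positive dimension with more than one modulus.

The agreement in Theorem~\ref{thm:main} is not apparent from the objects being parametrized. A stable pair on the boundary of $\td Y$ can have as many as 78 components \cite{Sch}, whereas the surfaces in Theorem~\ref{thm:cycles} are irreducible and have only rational double points. The link is the modulus of the unstable surfaces $X_{A_3}(r)$. It supplies exactly the coordinates that must be added to Naruki's cross-ratio variety to obtain $\td Y$.

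\subsection{The problem of finding all models}
Each model with full reduction contributes a component to the limit. It is usually easy to exhibit some of these and hard to know that none is missing. In \cite{LPT}, this is settled by comparing degrees with those of Aluffi and Faber.

We use no degrees. Instead, we show that an unstable full model lies at one end of a segment of models, whose interior has a fixed reduction with a $\G_m$ action. At the other end lies a model with a visible feature: a pair of nodes, a line through a node, or an Eckardt point. This gives a bijection, and so it counts the models exactly. The special surfaces that appear along the way are the four isotrivial test surfaces of \cite{DPT}. The tools apply to any reductive group, so we collect them in Section~\ref{sec:tools}.

\subsection{Further remarks}
A limit cycle remembers the ratios $r_k$, but forgets which pair of nodes produced which ratio. This has the following effect.

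\begin{corollary}\label{cor:nonnormal}
The Chow quotient $\Ch$ is not normal. There are two boundary divisors in $\td Y/W(E_6)$ on which the normalization map is generically at least two-to-one.
\end{corollary}

The moduli space of stable cubic surfaces is a ball quotient \cite{ACT}. Its toroidal compactification is not the Kirwan blow-up of the GIT quotient \cite{CMGHL}. It can, however, be read off from orbits.

\begin{corollary}\label{cor:toroidal}
The normalization of $\Ch$ maps birationally onto the toroidal compactification. Two points have the same image if and only if their cycles agree on the semistable locus of $\P^{19}$.
\end{corollary}

\subsection{Future directions}
We determine the points of $\Ch$ and its normalization, but not its local rings at the non-normal points. We also leave open the case of other hypersurfaces. Plane quartics must behave differently, since a general degeneration to a double conic has a limit cycle that forgets the limiting hyperelliptic curve \cite{LPT}. Finally, it would be good to have a construction that produces the stable pair directly from the models.

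\subsection{Organization}
Section~\ref{sec:prelim} reviews cubic surfaces and their moduli, and defines models, ratios, and walls. Section~\ref{sec:models} finds all full models of a degeneration, one singularity type at a time. Section~\ref{sec:chow} compares the outcome with the boundary of Naruki's variety and proves the results stated above. Section~\ref{sec:tools} proves the general tools and is independent of Sections~\ref{sec:models} and~\ref{sec:chow}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We work over $\C$. Let $A$ be the space of cubic forms in $x,y,z,w$, so that $\P A=\P^{19}$, and let $G=\PGL_4$. The group $\Aut(X)$ is the stabilizer of $X$ in $G$. A node is an $A_1$ singularity. An \emph{Eckardt point} is a smooth point whose tangent plane cuts the surface in three distinct lines through the point.

Let $K=\bigcup_n\C(\!(t^{1/n})\!)$ be the field of Puiseux series, with valuation $\val$, valuation ring $R$, and maximal ideal $\m$. The field $K$ is algebraically closed, and $R$ is henselian with residue field $\C$. Every $R$-point of a variety is defined over some $\C[[t^{1/n}]]$, so analytic germs can be evaluated on it. A $K$-point $s$ of a projective variety extends uniquely to an $R$-point, whose closed point we denote by $\overline s$. For $a,b\in K^\times$, we write $a\sim b$ if $a/b\in1+\m$.

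\subsection{Cubic surfaces and their moduli}\label{sec:facts}
By the classification in \cite{BW}, outside a $G$-invariant closed subset of dimension 14, every cubic surface has one of the following singularity types:
\begin{equation}\label{eq:types}
\begin{array}{ll}
\text{stable:}&\text{smooth},\ A_1,\ 2A_1,\ 3A_1,\ 4A_1;\\
\text{strictly semistable:}&A_2,\ A_1+A_2,\ 2A_1+A_2,\ 2A_2;\\
\text{unstable:}&A_3,\ A_1+A_3,\ A_4,\ D_4.
\end{array}
\end{equation}
See \cite[Chapter 4, \S2]{MFK} for the stability. A full surface has a 15-dimensional orbit, so its type appears in \eqref{eq:types}. We recognize the singularities as follows.

\begin{lemma}[Bruce--Wall {\cite[Lemmas 2--4]{BW}}]\label{lem:BW}
Let $wq(x,y,z)+c(x,y,z)=0$ be a cubic surface with isolated singularities, and let $P=[0:0:0:1]$.
\begin{enumerate}
\item The point $P$ is a node if and only if $q$ has rank 3. The lines through $P$ are then the points of the length 6 scheme $q=c=0$. A reduced point gives a line with no other singular point. A point of multiplicity $k\geq2$ gives a line with one other singular point, of type $A_{k-1}$.
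\item The point $P$ has type $A_3$ (respectively $A_4$) if and only if $q=0$ is a pair of distinct lines and, at their common point, the curve $c=0$ meets them with multiplicities $1$ and $1$ (respectively $1$ and $2$).
\item The point $P$ has type $D_4$ if and only if $q=0$ is a double line that meets $c=0$ in three distinct points.
\end{enumerate}
\end{lemma}

Let $\M$ be the GIT quotient of $\P^{19}$ by $G$. It has a single non-stable point, the \emph{cusp}, represented by the closed orbit of
\[
Z_0=xyz+w^3.
\]
The space $Y$ of marked smooth cubics is a smooth fine moduli space, and $Y\to\M$ has degree $|W(E_6)|=51840$. Let $\M'$ be the normalization of $\M$ in the function field of $Y$, so that $\M=\M'/W(E_6)$.

\begin{theorem}[Naruki \cite{Nar}; see also {\cite[\S2]{DGK}}]\label{thm:naruki}
There are 40 points of $\M'$ over the cusp. The blow-up $\N$ of $\M'$ at these points is smooth, and $\N\setminus Y$ is a simple normal crossings divisor. It consists of the 40 exceptional divisors and 36 further divisors.
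\end{theorem}

We call the 36 further divisors \emph{nodal}.

\begin{theorem}[Hacking--Keel--Tevelev {\cite[\S10]{HKT}}]\label{thm:HKT}
The normalized compactification $\td Y$ of $Y$ by stable pairs is obtained from $\N$ by blowing up the intersections of four, then three, then two nodal divisors, taking proper transforms at each step.
\end{theorem}

By \cite[Theorem 1.1]{Sch}, one gets the same space by giving the lines any common weight in $(1/4,1]$. We use $\td Y$ only through this description as a blow-up.

\subsection{Degenerations and models}
Fix a dense $G$-invariant open set $\P^\circ\subset\P^{19}$ of smooth surfaces with trivial automorphism group, small enough that $X\mapsto\Orb(X)$ is a morphism from $\P^\circ$ to a Chow variety of $\P^{19}$. The Chow quotient $\Ch$ is the closure of its image. It is birational to $\M$.

\begin{definition}[Models]\label{def:model}
A \emph{degeneration} is a point $S\in\P^\circ(K)$. A \emph{model} of $S$ is a $G(R)$-orbit in the set $G(K)\cdot S\subset\P^{19}(R)$. The \emph{reduction} of the model represented by $S'$ is the surface $\overline{S'}$, which is well defined up to $G$. A model is \emph{full} or \emph{semistable} if its reduction is.
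\end{definition}

We write $\Lim(S)\in\Ch$ for the limit of $\Orb(S)$. It is the cycle of the special fiber of the closure of $\Orb(S)$ over $R$. Its components are $G$-invariant and 15-dimensional. Every point of $\Ch$ has the form $\Lim(S)$.

\subsection{The ratio of two nodes}\label{sec:ratio}
Let $F$ be an equation of a model, with coefficients in $R$ and $\overline F\neq0$. Let $P$ be a node of the reduction. Make a change of coordinates over $R$ of determinant $\pm1$ so that $x(P)\neq0$. By Hensel's lemma, $F(1,y,z,w)$ has a unique critical point that reduces to $P$. Let $\delta$ be the critical value and $h$ the Hessian determinant there. Then $h$ is a unit and $\delta\in\m$. Moreover $\delta\neq0$, because $S$ is smooth. Set
\[
\epsilon_P=\delta/h^3.
\]

\begin{lemma}\label{lem:epsilon}
Up to $\sim$, the element $\epsilon_P$ does not depend on the change of coordinates. Replacing $F$ by another equation of the same model multiplies all the $\epsilon_P$ by a common unit, up to $\sim$.
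\end{lemma}

\begin{proof}
If we keep the linear form $x$, then a new choice of $y,z,w$ is an affine transformation of the chart $x=1$ of determinant $\pm1$. It preserves $\delta$ and $h$. If we replace $(x,y)$ by $(u^{-1}x,uy)$ for a unit $u$, then $\delta$ and $h$ become $u^3\delta$ and $uh$, and $\epsilon_P$ is again preserved.

Let $v\in R^4$ be the critical point on $x=1$. It remains to compare $x$ with a linear form $x'$ satisfying $x'(v)=1$. Euler's identity gives $dF(v)=3\delta x$, so the gradient at $v$ of the restriction of $F$ to $x'=1$ is divisible by $\delta$. Hence the new critical point is congruent to $v$ modulo $\delta$, and the new critical value is congruent to $\delta$ modulo $\delta^2$. Both Hessian determinants reduce to the determinant of the form that $d^2\overline F(\overline v)$ induces on $\C^4/\langle\overline v\rangle$. This proves the first claim.

Multiplying $F$ by a unit $u$ multiplies each $\epsilon_P$ by $u^{-8}$. Every matrix in $\GL_4(R)$ is a scalar times a matrix of determinant 1. The second claim follows.
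\end{proof}

\begin{definition}[Ratio]\label{def:ratio}
The \emph{ratio} of two nodes $P,P'$ of the reduction of a model is $\overline{\epsilon_P/\epsilon_{P'}}\in\P^1$.
\end{definition}

\subsection{Walls and flags}\label{sec:walls}
Let $\lambda$ be a non-trivial one-parameter subgroup of $G$ that fixes a point $[Z]\in\P A$. Lift its action to $A$ so that it fixes the vector $Z$, and write $A=A_-\oplus A_0\oplus A_+$ according to the sign of the weight. Let $L$ be the centralizer of $\lambda$. Let $G_\pm=LU_\pm$ be the two parabolic subgroups of $\lambda$, where $U_+$ raises weights and $U_-$ lowers them.

\begin{definition}[Walls and flags]\label{def:wall}
The pair $(Z,\lambda)$ is a \emph{wall} if the stabilizer of $[Z]$ in $G$ is one-dimensional and $L\cdot[Z]$ is open in $\P A_0$. A \emph{positive flag} of $X\in\P A$ is a coset $gG_+$ such that
\[
g^{-1}X=[F_0+F_+],\qquad\text{with } [F_0]\in L\cdot[Z]\text{ and }F_+\in A_+.
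\]
A \emph{negative flag} is defined in the same way using $G_-$ and $A_-$.
\end{definition}

In practice, $\lambda$ is given by assigning weights to $x,y,z,w$. A positive flag is then a flag of linear subspaces of $\P^3$ cut out, in suitable coordinates, by the variables of high weight. A negative flag is cut out by the variables of low weight.

Given a wall, let $H$ be the stabilizer of $[Z]$ in $L$, acting on $A$ so as to fix $Z$. Its identity component is $\lambda(\G_m)$, so it is reductive. Choose an $H$-stable complement $B$ in $A$ to the affine tangent space of the $G$-orbit of $[Z]$. That tangent space contains $A_0$, so $B=B_-\oplus B_+$ with $B_\pm\subset A_\pm$.

\section{Full models}\label{sec:models}
Throughout this section, we fix a degeneration $S$.

\subsection{The semistable models}
If the limit of $S$ in $\M$ is stable, there is just one semistable model. If the limit is the cusp, the semistable models form a triangle, and the full ones are its vertices.

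To see the triangle, write $x_1,x_2,x_3$ for $x,y,z$, and let $\Sigma\cong\C^6$ be the family
\begin{equation}\label{eq:slice}
x_1x_2x_3+w^3+\sum_{i=1}^3\left(p_ix_i^2w+q_ix_i^3\right).
\end{equation}
The six added monomials span a complement to the Jacobian ideal of $Z_0$ in degree 3, so $\Sigma$ is a transverse slice to the orbit of $Z_0$. It is preserved by $H_0=\Aut(Z_0)=T\rtimes S_3$ (see \cite{Sak}). Here $T=\{\tau\in\G_m^3\mid\tau_1\tau_2\tau_3=1\}$ sends $(p_i,q_i)$ to $(\tau_i^2p_i,\tau_i^3q_i)$, and $S_3$ permutes the indices.

The surface $Z_0$ has three singular points. Near the $i$-th one, and for small parameters, the family \eqref{eq:slice} is analytically
\begin{equation}\label{eq:A2}
uv+w^3+p_iw+q_i=0.
\end{equation}
Indeed, in the chart $x_1=1$, the derivatives in $x_2$ and $x_3$ vanish along the line $x_2=x_3=0$, and the Morse lemma with parameters applies.

\begin{proposition}\label{prop:semistable}
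If the limit of $S$ in $\M$ is stable, then $S$ has exactly one semistable model. Otherwise, $S$ is isomorphic to a point $(p_i,q_i)\in\Sigma(R)$ that reduces to the origin in $\Sigma\git H_0$, and it has exactly three full semistable models. Their reductions are
\[
X_{A_2}(j_2,j_3),\quad X_{A_2}(j_1,j_3),\quad X_{A_2}(j_1,j_2),\qquad\text{where } j_i=\overline{[p_i^3:q_i^2]}.
\]
In both cases, the reductions of all semistable models lie in finitely many orbits.
\end{proposition}

\begin{proof}
A semistable model exists by semistable reduction in GIT. In the first case, it is unique because $G$ acts properly on the stable locus.

Suppose that the limit is the cusp. By Luna's slice theorem \cite{Lun}, there is a saturated neighborhood $\Sigma'\subset\Sigma$ of the origin such that $\Sigma'\git H_0\to\M$ is \'etale and
\begin{equation}\label{eq:luna}
G\times^{H_0}\Sigma'\cong(\P^{19})^{ss}\times_{\M}(\Sigma'\git H_0).
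\end{equation}
The $R$-point of $\M$ defined by $S$ lifts uniquely to an $R$-point of $\Sigma'\git H_0$ that reduces to the origin. Choose $\sigma=(p_i,q_i)\in\Sigma(R)$ over this lift. By \eqref{eq:luna}, the semistable models correspond to the $H_0(R)$-orbits of integral points in $H_0(K)\cdot\sigma$.

No pair $(p_i,q_i)$ is zero, because $S$ is smooth. Put $m_i=\min(\val(p_i)/2,\val(q_i)/3)$ and $m=m_1+m_2+m_3$. We have $m>0$, since otherwise a non-constant $T$-invariant monomial would be non-zero at $\overline\sigma$. The cosets of $H_0(R)$ in $H_0(K)$ are represented by the elements $(t^{u_1},t^{u_2},t^{u_3})$ with $\sum u_i=0$, and such an element replaces $m_i$ by $m_i+u_i$. So the semistable models correspond to the points of the triangle
\[
\{(m_1',m_2',m_3')\in\Q_{\geq0}^3\mid m_1'+m_2'+m_3'=m\}.
\]
The $i$-th pair of coordinates of the reduction is non-zero exactly when $m_i'=0$. In that case, it is determined up to the action of $\tau_i$ by $j_i$. Hence the orbit of the reduction depends only on the face of the triangle containing the point in its relative interior. The stabilizer is finite exactly when two of the pairs are non-zero, that is, at the vertices.
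\end{proof}

By \eqref{eq:luna}, two points of $\Sigma$ over the origin of $\Sigma\git H_0$ give isomorphic surfaces only if they are in the same $H_0$-orbit. So the isomorphism class of $X_{A_2}(j,j')$ is equivalent to the unordered pair $\{j,j'\}$. The torus $T$ moves this surface arbitrarily close to the origin. Thus \eqref{eq:A2} shows that, besides its $A_2$ point, it has one node for each of $j,j'$ that equals $[-27:4]$, and no other singularity. Set
\[
\eta_i=(4p_i^3+27q_i^2)/q_i^2.
\]

\begin{proposition}\label{prop:cuspratio}
If $j_1=j_2=[-27:4]$, then the ratio of the two nodes on the model with reduction $X_{A_2}(j_1,j_2)$ is $\overline{\eta_1/\eta_2}$.
\end{proposition}

\begin{proof}
The $\eta_i$ are $T$-invariant, so we may assume that $p_1,q_1,p_2,q_2$ are units and $p_3,q_3\in\m$. In the chart $x_1=1$, the critical point is $(x_2,x_3,w)=(0,0,w_0)$, where $p_1=-3w_0^2$ and $q_1\sim2w_0^3$. We find
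\[
\delta=q_1-2w_0^3,\qquad h=6w_0(4p_2p_3w_0^2-1)\sim-6w_0.
\]
Since $4p_1^3+27q_1^2=27\delta(q_1+2w_0^3)$, we have $\eta_1\sim27\delta/w_0^3$. Thus $\delta/h^3\sim-\eta_1/18^3$. The same computation applies to the second node.
\end{proof}

\subsection{The unstable models}\label{sec:unstable}
By \eqref{eq:types}, an unstable full surface has exactly one singular point of type $A_3$, $A_4$, or $D_4$. We use one wall for each type:
\[
\begin{array}{l|c|c|c}
\multicolumn{1}{c|}{Z}&\text{weights of }x,y,z,w&\text{weight of }Z&B_-\\ \hline
Z_1=xyw+(x+y)z^2&0,0,1,2&2&\langle x^3,y^3\rangle\\
Z_2=x(yw+z^2)+y^2z&0,1,2,3&4&\langle x^3\rangle\\
Z_3=x^2w+y^3+z^3&0,1,1,3&3&\langle xyz\rangle
\end{array}
\]
These surfaces have types $2A_1+A_3$, $A_1+A_4$, and $D_4$, and their automorphism groups are one-dimensional \cite[Theorem 3]{Sak}. Their $L$-orbits are open in $\P A_0$. They consist, respectively, of
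\begin{itemize}
\item the forms $wq(x,y)+z^2l(x,y)$ with $ql$ square-free,
\item the combinations of $xyw$, $xz^2$, $y^2z$ with non-zero coefficients,
\item the forms $ax^2w+c(y,z)$ with $a\neq0$ and $c$ square-free.
\end{itemize}
To obtain the last column, apply the weight-lowering operators $x\partial_z$, $x\partial_w$, and so on to $Z$. In each case, the results span the same space as the monomials of $A_-$ that are not listed.

For each wall, Propositions~\ref{prop:slice} and~\ref{prop:exchange} give two facts.
\begin{enumerate}[(i)]
\item Every point of $Z+B_-$ other than $Z$ is full. Every surface with a negative flag is isomorphic to a point of $Z+B_-$.
\item The full models of $S$ equipped with a negative flag of the reduction are in bijection with the full models equipped with a positive flag of the reduction.
\end{enumerate}
It remains to say what the flags are. We do so for surfaces with isolated singularities. The descriptions are equally valid over $K$. They show that $S$ itself has no flags, as Proposition~\ref{prop:exchange} requires, because $S$ is smooth and has no automorphisms.

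\subsection{The $A_3$ models}
These come from pairs of nodes.

\begin{lemma}\label{lem:flags1}
For the wall $Z_1$, the negative flags of a surface correspond to its $A_3$ points, and the positive flags correspond to unordered pairs of its nodes.
\end{lemma}

\begin{proof}
A negative flag consists of the point $x=y=z=0$ and the line $x=y=0$, in coordinates in which the equation is
\[
wq(x,y)+z^2l(x,y)+zq'(x,y)+c(x,y),\qquad ql\text{ square-free}.
\]
By Lemma~\ref{lem:BW}(2), such coordinates exist exactly when the point has type $A_3$. The line is the singular line of the tangent cone, so the point determines the flag.

A positive flag consists of the line $z=w=0$ and the plane $w=0$, in coordinates in which
\begin{equation}\label{eq:twonodes}
F\equiv wq(x,y)+z^2l(x,y)\pmod{(zw,w^2,z^3)},\qquad ql\text{ square-free}.
\end{equation}
If $q$ has distinct roots, these are the singular points on the line, and such a point is a node exactly when $l$ does not vanish there. So a positive flag gives a pair of nodes.

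Conversely, the line joining two nodes lies on the surface. If this line is $z=w=0$, then $F\equiv zq_1(x,y)+wq_2(x,y)$ modulo $(z,w)^2$. The forms $q_1,q_2$ vanish at both nodes, so they are proportional. They are not both zero, because the nodes are isolated singularities. Hence there is a unique choice of the plane $w=0$ for which $q_1=0$, and then \eqref{eq:twonodes} holds.
\end{proof}

\begin{proposition}\label{prop:A3}
The full models with an $A_3$ point are in bijection with the unordered pairs of nodes on full semistable models. A pair with ratio $r$ corresponds to a model with reduction $X_{A_3}(r)$.
\end{proposition}

\begin{proof}
By \eqref{eq:types}, a full surface with two nodes is semistable. So the bijection follows from (ii) and Lemma~\ref{lem:flags1}. By Proposition~\ref{prop:exchange}, the model carrying the pair of nodes has an equation
\[
xyw+(x+y)z^2+ax^3+by^3+F_+,\qquad a,b\in\m,\quad F_+\in A_+\otimes R,
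\]
and the corresponding $A_3$ model is obtained from it by applying $\lambda(t^u)$ for some $u$. This multiplies $a$ and $b$ by the same factor, so the new reduction is $X_{A_3}(\overline{a/b})$.

The two nodes are $[1:0:0:0]$ and $[0:1:0:0]$. These are critical points over $R$ in the charts $x=1$ and $y=1$. The critical values are $a$ and $b$, and both Hessian determinants are $-2$. So the ratio of the nodes is $\overline{a/b}$.
\end{proof}

To continue, we need the geometry of the new surfaces. Observe first that a surface with an Eckardt point at $[1:0:0:0]$ and tangent plane $w=0$ has, after completing the square, an equation
\begin{equation}\label{eq:eckardt}
x^2w+f(y,z,w),\qquad f(y,z,0)\text{ square-free}.
\end{equation}
So it is preserved by the reflection $x\mapsto-x$, whose isolated fixed point is the Eckardt point.

\begin{lemma}\label{lem:XA3}
We have $X_{A_3}(r)\cong X_{A_3}(r')$ if and only if $r'=r^{\pm1}$. The number $\ell(X_{A_3}(r))$ is $2$ for $r=0,\infty$ and is $0$ otherwise. The number $e(X_{A_3}(r))$ is $1$ for $r=1$ and is $0$ otherwise.
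\end{lemma}

\begin{proof}
Each $X_{A_3}(r)$ has exactly one negative flag. By Proposition~\ref{prop:slice}, every isomorphism between two such points of $Z_1+B_-$ therefore lies in $H$. The group $H$ is generated by the matrices $\operatorname{diag}(1,1,\tau,\tau^2)$ and the swap $x\leftrightarrow y$. This proves the first claim.

Differentiating shows that $[0:0:0:1]$ is the only singular point unless $ab=0$, in which case there is also one node. By Lemma~\ref{lem:BW}(1), the $A_3$ point accounts for length 4 in the scheme of lines through this node, leaving two reduced points.

The only reflections in $H$ are $z\mapsto-z$ and the swap. The first has isolated fixed point $[0:0:1:0]$. The tangent plane there is $x+y=0$, which cuts out a non-reduced curve, so this is not an Eckardt point. The swap preserves the surface only when $r=1$. Taking $a=b=1$, $s=x+y$, and $d=x-y$, four times the equation is
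\[
d^2(3s-w)+s(sw+4z^2+s^2).
\]
Its restriction to the plane $w=3s$ is $4s(s^2+z^2)$, so $[1:-1:0:0]$ is an Eckardt point.
\end{proof}

\subsection{The $A_4$ models}
These come from lines through a node.

\begin{proposition}\label{prop:A4}
Every full model with an $A_4$ point has reduction $X_{A_4}$. The number of such models is the integer $\alpha$ of Theorem~\ref{thm:cycles}.
\end{proposition}

\begin{proof}
We use the wall $Z_2$. A negative flag is given by coordinates in which the equation is $wq(x,y,z)+c(x,y,z)$ with the following properties. The quadric is $q=x(ay+bx)$ with $a\neq0$. The cubic $c$ omits $z^3$ and $yz^2$, and contains $xz^2$ and $y^2z$. This says that at $[0:0:1]$, the curve $c=0$ meets the line $x=0$ with multiplicity 2 and the other line of $q=0$ with multiplicity 1. By Lemma~\ref{lem:BW}(2), such coordinates exist exactly at an $A_4$ point, and the point determines the whole flag. By (i), a full surface with an $A_4$ point is isomorphic to $X_{A_4}$.

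A positive flag is given by coordinates in which the equation is $xq(y,z,w)+c(y,z,w)$ with the following properties. The quadric $q$ lies in $\langle yw,z^2,zw,w^2\rangle$ and contains $yw$ and $z^2$. The cubic $c$ omits $y^3$ and contains $y^2z$. This says that $q=0$ is a smooth conic tangent to $w=0$ at $[1:0:0]$, and that $c=0$ meets it transversely there. So a positive flag amounts to a node together with a reduced point of the scheme of lines through it. By Lemma~\ref{lem:BW}(1), a surface $X$ has $\ell(X)$ positive flags.

By (ii), the number we want is the sum of $\ell$ over the reductions of all full models. By \eqref{eq:types}, only the semistable models and the $A_3$ models can have nodes. Now apply Proposition~\ref{prop:A3} and Lemma~\ref{lem:XA3}.
\end{proof}

\subsection{The $D_4$ models}
These come from Eckardt points.

\begin{proposition}\label{prop:D4}
Every full model with a $D_4$ point has reduction $X_{D_4}$. The number of such models is the integer $\beta$ of Theorem~\ref{thm:cycles}.
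\end{proposition}

\begin{proof}
We use the wall $Z_3$. A negative flag is given by coordinates in which the equation is $x^2w+c(x,y,z)$ with $c(0,y,z)$ square-free. By Lemma~\ref{lem:BW}(3), it amounts to a $D_4$ point, the plane of the flag being the support of the tangent cone. By (i), a full surface with a $D_4$ point is isomorphic to $X_{D_4}$.

A positive flag is given by coordinates in which the equation is $c(y,z)+wq(x,y,z,w)$, where $c$ is square-free and $q(1,0,0,0)\neq0$. This amounts to an Eckardt point with its tangent plane. By (ii), the number we want is the sum of $e$ over the reductions of all full models.

The singular points of \eqref{eq:eckardt} are those of the plane cubic $x=f=0$, and they have the same ADE types. A plane cubic has no $A_4$ point. If it has a $D_4$ point, then it consists of three concurrent lines, and the surface is isomorphic to $Z_3$. Hence $e(X_{A_4})=e(X_{D_4})=0$. Proposition~\ref{prop:A3} and Lemma~\ref{lem:XA3} now give the count.
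\end{proof}

\section{The Chow quotient}\label{sec:chow}

\subsection{Proof of Theorem~\ref{thm:cycles} from the introduction}
Part (1) is contained in Proposition~\ref{prop:semistable}. For part (2), we first show that every component of $\Lim(S)$ contains a full surface. Being irreducible, invariant, and 15-dimensional, it is then the orbit closure of that surface.

By Proposition~\ref{prop:mult}(1), every point of $\Lim(S)$ is the reduction of a model. So the semistable points of $\Lim(S)$ lie in finitely many orbits, by Proposition~\ref{prop:semistable}. A component that meets the semistable locus therefore has a dense orbit. On any other component, a general point has one of the unstable types in \eqref{eq:types}. It has a negative flag for one of the three walls, and it does not lie in the 14-dimensional orbit of $Z_1$, $Z_2$, or $Z_3$. By (i), it is full.

Proposition~\ref{prop:mult}(2) now shows that $\Lim(S)$ is the sum of $\WOrb$ over the reductions of all full models. These are listed in Propositions~\ref{prop:semistable}, \ref{prop:A3}, \ref{prop:A4}, and~\ref{prop:D4}. \qed

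\begin{example}
We return to the opening questions. Computing stabilizers in the groups $H$ shows that $X_{A_3}(r)$ for $r\neq\pm1$, $X_{A_4}$, and $X_{D_4}$ have $2$, $4$, and $6$ automorphisms.
\begin{enumerate}[(A)]
\item The Fermat cubic $X$ has 648 automorphisms and 18 Eckardt points. The limit is $648\Orb(X)+108\Orb(X_{D_4})$.
\item The Cayley cubic $X$ has 24 automorphisms and $\ell(X)=e(X)=0$. The limit is $24\Orb(X)+2\sum_{k=1}^6\Orb(X_{A_3}(r_k))$, where the $r_k$ depend on the pencil.
\item For a general pencil through $Z_0$, all the $p_i$ and $q_i$ have valuation 1, so $j_i=[0:1]$. The three semistable reductions are isomorphic to the surface $X$ given by $xyz+w^3+x^3+y^3=0$, which has 18 automorphisms. It is not yet the whole limit, because it has three Eckardt points, the centers of the reflections $(x,y)\mapsto(\omega y,\omega^{-1}x)$ with $\omega^3=1$. The limit is $54\Orb(X)+54\Orb(X_{D_4})$.
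\end{enumerate}
In case (C), the count of one component given in the introduction thus refers only to the semistable part of the limit. The entire limit has two components.
\end{example}

\subsection{Coordinates on Naruki's variety}
A marking of a degeneration $S$ gives a $K$-point of $Y$, and hence a limit in $\N$. We now read the data of Theorem~\ref{thm:cycles} from this limit.

\begin{proposition}\label{prop:naruki}
Let $n\in\N$. There are local analytic equations $s_1,\dots,s_m$ for the nodal divisors through $n$ such that the following hold for all marked degenerations with limit $n$.
\begin{enumerate}
\item The list of full semistable reductions $X_i$ depends only on $n$. Conversely, this list determines the $W(E_6)$-orbit of $n$.
\item The ratios $r_k$ are the limits of $s_i^2/s_l^2$ for $1\leq i<l\leq m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $n$ lies over a stable surface $X$, with nodes $P_1,\dots,P_m$. Part (1) follows from Proposition~\ref{prop:semistable} and the equality $\M=\M'/W(E_6)$.

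Let $\Lambda$ be a small 4-dimensional ball through $X$, transverse to the orbit. The recipe of Section~\ref{sec:ratio} defines analytic functions $\epsilon_{P_i}$ on $\Lambda$, whose zero loci are where the nodes persist. The differential of $\epsilon_{P_i}$ is a non-zero multiple of evaluation at $P_i$. These evaluations vanish on the tangent space to the orbit, and at most four points impose independent conditions on cubics. So the $\epsilon_{P_i}$ are part of a coordinate system on $\Lambda$. Let $\td\Lambda\to\Lambda$ be the smooth cover defined by $s_i^2=\epsilon_{P_i}$.

The monodromy of the lines around $\epsilon_{P_i}=0$ is a Picard--Lefschetz reflection. Hence the smooth surfaces over $\td\Lambda$ can be marked consistently. By normality, the resulting map to $Y$ extends to a map $\phi\colon\td\Lambda\to\M'$. We may choose the marking so that $\phi$ sends the center to $n$, where $\M'$ and $\N$ coincide.

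We claim that $\phi$ is a local isomorphism. It is locally injective away from $s_1\cdots s_m=0$, because an automorphism of a smooth cubic surface that preserves a marking is trivial. Consider a general point of $s_i=0$. The corresponding one-nodal surface has no automorphisms, as it comes from six general points on a conic. So $\Lambda\to\M$ is locally injective there. Nearby points with opposite values of $s_i$ carry the same surface with different markings, so $\phi$ is locally injective there as well. Thus $\phi$ is a map of smooth fourfolds whose Jacobian vanishes on no divisor, and the claim follows.

A marked degeneration with limit $n$ therefore lifts to $\td\Lambda$. Its image in $\Lambda$ represents the stable model, and $\epsilon_{P_i}=s_i^2$. This proves (2).

Now suppose that $n$ lies over the cusp. The following local description is known (see \cite{Nar,ABL}), but we include the argument. Let $\mathfrak t$ be the plane of triples with sum zero. Let $\td\Sigma=\mathfrak t^3\to\Sigma$ be the cover obtained by ordering the roots of the three polynomials $w^3+p_iw+q_i$. The torus $T$ scales the $i$-th factor by $\tau_i$, so $\td\Sigma\git T$ is the affine cone over the Segre embedding of $(\P\mathfrak t)^3$.

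By \eqref{eq:A2} and simultaneous resolution \cite{Bri}, the monodromy of the lines is trivial near the origin of $\td\Sigma$. As before, a marking gives a map of germs $\td\Sigma\to\M'$. It lifts a $T$-invariant map to $\M$ along a finite morphism, and $T$ is connected, so it factors through a map of germs $\td\Sigma\git T\to\M'$. The source has degree $6^3\cdot6=1296$ over the germ of $\M$ at the cusp. The target has degree $51840/40=1296$. Both germs are normal, so the map is an isomorphism. We choose the marking so that the vertex goes to the image of $n$.

By Theorem~\ref{thm:naruki}, a neighborhood of the exceptional divisor through $n$ is the blow-up of this cone at its vertex. It projects to $(\P\mathfrak t)^3$, and the exceptional divisor is a section of the projection. The functions $[p_i^3:q_i^2]$ and $\eta_i$ are pulled back from the $i$-th factor. The first is the quotient map $\P\mathfrak t\to\P\mathfrak t/S_3$. So $n$ determines $j_1,j_2,j_3$. Conversely, the three pairs $\{j_i,j_l\}$ determine the unordered triple of the $j_i$, and hence determine $n$ up to $S_3\wr S_3$. This is the deck group of the cone over $\M$, so it lies in $W(E_6)$. Together with Proposition~\ref{prop:semistable}, this proves (1).

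Finally, $\eta_i$ has three double zeros on $\P\mathfrak t$, and by \eqref{eq:A2} their preimages are the nodal divisors in this neighborhood. So there is one nodal divisor through $n$ for each $i$ with $j_i=[-27:4]$, and it has an equation $s_i$ with $s_i^2=\eta_i$. Each pair of such indices gives a pair of nodes on exactly one of the three models. Part (2) follows from Proposition~\ref{prop:cuspratio}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} from the introduction}
Let $n\in\N$ and $s_1,\dots,s_m$ be as in Proposition~\ref{prop:naruki}. Near $n$, the map $\td Y\to\N$ of Theorem~\ref{thm:HKT} is the toric modification given by the barycentric subdivision of the orthant $\mathbf R^m_{\geq0}$. This is the subdivision by the hyperplanes on which two coordinates agree. So $\td Y$ is locally the normalized graph of the functions $s_i/s_l$. In particular, these functions extend to morphisms to $\P^1$, and together they define a finite map on the fiber over $n$.

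Let $Y^\circ\subset Y$ be the open set of surfaces belonging to $\P^\circ$, and let $\Gamma\subset\td Y\times\Ch$ be the closure of the graph of $Y^\circ\to\Ch$. Every point of $\Gamma$ is the limit of a $K$-point of $Y^\circ$. So it has the form $(\td n,\Lim(S))$, where $S$ is a marked degeneration with limit $\td n\in\td Y$.

By Proposition~\ref{prop:naruki}, the point $\td n$ determines the surfaces $X_i$ and the ratios $r_k$. By Theorem~\ref{thm:cycles}, it determines $\Lim(S)$. So the projective birational morphism $\Gamma\to\td Y$ is bijective. By Zariski's main theorem, it is an isomorphism, and we get a morphism $\td Y\to\Ch$.

Conversely, the semistable components of $\Lim(S)$ and their multiplicities determine the list of the $X_i$. This leaves finitely many choices for the image $n$ of $\td n$. By Lemma~\ref{lem:XA3}, the remaining components determine the $r_k$ up to order and inversion. This leaves finitely many choices for the values of the $s_i/s_l$, and hence for $\td n$. So $\td Y\to\Ch$ is finite.

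This morphism is $W(E_6)$-invariant. The induced morphism $\td Y/W(E_6)\to\Ch$ is finite and birational, and its source is normal. It is therefore the normalization. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:nonnormal}]
Let $m$ be 3 or 4, and take an exceptional divisor of $\td Y$ over an intersection of $m$ nodal divisors. A general point of it lies over a stable surface $X$ with $m$ nodes. It determines the point
\[
[a_1:\dots:a_m]=\overline{[\epsilon_{P_1}:\dots:\epsilon_{P_m}]},
\]
and for fixed $X$, all values with non-zero coordinates occur. Up to the order of its coordinates, this point does not depend on the marking. So it is determined by the image in $\td Y/W(E_6)$.

The points $[a_1:\dots:a_m]$ and $[a_1^{-1}:\dots:a_m^{-1}]$ give the same ratios up to inversion, and hence the same cycle by Theorem~\ref{thm:cycles}. For $m\geq3$ and general $a_i$, they do not differ by a permutation. So they give distinct points of $\td Y/W(E_6)$ with the same image in $\Ch$.
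\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toroidal}]
The toroidal compactification is $\N/W(E_6)$ by \cite{GKS}; see also \cite{CMGHL}. The statement now follows from Theorem~\ref{thm:main}, Theorem~\ref{thm:cycles}, and Proposition~\ref{prop:naruki}(1).
\end{proof}

\section{Addressing the problem of finding all models}\label{sec:tools}
In this section, $A$ is any finite-dimensional vector space, $G\subset\PGL(A)$ is a connected reductive group, and $S\in\P A(K)$ has trivial stabilizer. We define models, full points, $\Lim(S)$, walls, and flags as in Section~\ref{sec:prelim}.

\subsection{Using a transverse slice}
That translates of a family produce components of its limit is a familiar principle \cite{Hu,LPT}. A lower bound for the multiplicities appears in \cite[\S2]{LPT} and \cite[\S2]{DP}. We need their exact values.

\begin{proposition}\label{prop:mult}
\leavevmode
\begin{enumerate}
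\item The support of $\Lim(S)$ is the set of points $\overline{gS}$ with $g\in G(K)$.
\item If $X$ is full, then the multiplicity of $\Orb(X)$ in $\Lim(S)$ is $|\Aut(X)|$ times the number of models with reduction in $G\cdot X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a discrete valuation ring $\C[[t^{1/n}]]$ over which $S$ is defined, and take the closure of the orbit of $S$ over it. This closure is irreducible. So every closed point of its special fiber lies on an integral one-dimensional subscheme whose generic point is in the orbit itself. Since $K$ is algebraically closed, this gives (1).

For (2), let $\Lambda\subset\P A$ be a linear space through $X$, transverse to the orbit and of complementary dimension. Then $G\times\Lambda\to\P A$ is \'etale along $G\times\{X\}$. Any component of $\Lim(S)$ through $X$ equals $\Orb(X)$, which is smooth at $X$. So the multiplicity we want is the intersection number of $\Lambda$ and $\Lim(S)$ at $X$.

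By conservation of number, this is the number of points of $\Lambda_K\cap\Orb(S)$ that reduce to $X$, counted with multiplicity. At any such point, $G\times\Lambda\to\P A$ is \'etale. So the point has finite stabilizer and hence lies in the orbit of $S$, and the intersection is transverse there. As $S$ has trivial stabilizer, we are counting the $g\in G(K)$ with $gS\in\Lambda(R)$ and $\overline{gS}=X$.

Sort these elements by the model that they define, and fix a model represented by $S'$. By Hensel's lemma applied to $G\times\Lambda\to\P A$, the elements $g\in G(R)$ with $gS'\in\Lambda(R)$ and $\overline{gS'}=X$ correspond bijectively to the elements $\overline g\in G(\C)$ with $\overline g\,\overline{S'}=X$. There are $|\Aut(X)|$ of these if $\overline{S'}\in G\cdot X$, and none otherwise.
\end{proof}

\subsection{Using a wall}
The second tool is the usual picture of a flip for a $\G_m$ action \cite{Tha}, read over a valuation ring. Weighted rescalings of this kind were used to improve models of hypersurfaces by Corti \cite{Cor} and Koll\'ar \cite{Kol}. The point here is that they give a bijection.

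Fix a wall $(Z,\lambda)$, with $H$ and $B_\pm$ as in Section~\ref{sec:walls}. Put
\[
E=G\times^H(Z+B),\qquad E_\pm=G\times^H\big(Z+(B_\pm\setminus\{0\})\big),
\]
and let $\pi\colon E\to\P A$ be the action map.

\begin{proposition}\label{prop:slice}
The map $\pi$ is \'etale along $E_\pm$ and sends $E_\pm$ to full points. For $X$ outside the orbit of $[Z]$, the points of $E_+$ (respectively $E_-$) over $X$ correspond bijectively to the positive (respectively negative) flags of $X$.
\end{proposition}

\begin{proof}
The group $H$ has the same dimension as the stabilizer of $[Z]$, so $\pi$ is \'etale at $[1,Z]$. The locus where it is \'etale is open and $G$-invariant, and $\lambda$ or its inverse contracts $Z+B_\pm$ to $Z$. So $\pi$ is \'etale along $E_\pm$. The points of $E_\pm$ have finite stabilizers, and an equivariant \'etale map preserves the dimensions of orbits. This proves the first claim.

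The action map $U_\pm\times(Z+B_\pm)\to Z+A_\pm$ is a $\lambda$-equivariant map between affine spaces on which all weights have the same sign. Its differential at the fixed point is surjective by the choice of $B$. It is injective because the Lie algebra of the stabilizer of $[Z]$ has weight zero. By the graded Nakayama lemma, the map is a closed embedding, and hence an isomorphism.

Let $Q_\pm$ be the set of points $[F_0+F_\pm]$ with $[F_0]\in L\cdot[Z]$ and $F_\pm\in A_\pm$. It fibers over $L\cdot[Z]=L/H$ with fiber $Z+A_\pm$. By the previous paragraph, $Q_\pm=G_\pm\times^H(Z+B_\pm)$, and therefore
\[
G\times^H(Z+B_\pm)=G\times^{G_\pm}Q_\pm.
\]
The fiber of the right side over $X$ is the set of flags of $X$ of the given sign. The complement of $E_\pm$ in the left side maps to the orbit of $[Z]$.
\end{proof}

A \emph{positively flagged model} is a $G(R)$-orbit of pairs consisting of a point $S'\in G(K)\cdot S$ with full reduction and a positive flag of $\overline{S'}$. Since $G(R)$ acts freely on $G(K)\cdot S$, a full model underlies as many positively flagged models as its reduction has positive flags. We define negatively flagged models in the same way.

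\begin{proposition}\label{prop:exchange}
Suppose that $S$ has no flag of either sign over $K$. Then the positively flagged models of $S$ are in bijection with the negatively flagged ones. A positively flagged model has a representative
\[
Z+b_-+b_+,\qquad b_\pm\in B_\pm\otimes R,\quad\overline{b_-}=0,\quad\overline{b_+}\neq0,
\]
with the standard flag. The corresponding negatively flagged model is obtained by applying $\lambda(t^u)$, for the unique $u$ that makes $\lambda(t^u)b_-$ integral with non-zero reduction.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:slice}, a flag of $\overline{S'}$ is a point of $E_\pm$ over $\overline{S'}$, and $\pi$ is \'etale there. By Hensel's lemma, the point extends uniquely to an $R$-point of $E$ over $S'$. So the flagged models are the $G(R)$-orbits of $R$-points of $E$ that lie over $G(K)\cdot S$ and reduce into $E_\pm$. Every $H$-torsor over $R$ is trivial. Hence these are the same as the $H(R)$-orbits of vectors $b\in B\otimes R$ such that $[Z+b]\in G(K)\cdot S$ and $\overline b\in B_\pm\setminus\{0\}$.

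Sort them by the $H(K)$-orbit of $b$, and fix one such orbit, with a representative $b=b_-+b_+$. Both summands are non-zero, because $S$ has no flags. We have $H(K)=H(R)\cdot\lambda(t^{\Q})$. So the $H(R)$-orbits inside $H(K)\cdot b$ are represented by the vectors $\lambda(t^u)b$ with $u\in\Q$. They are distinct for distinct $u$, since $H(R)$ preserves the valuation of each weight component.

There is a rational number $u_+$ such that $\lambda(t^u)b_+$ is integral exactly for $u\geq u_+$, with non-zero reduction exactly for $u=u_+$. Likewise, $\lambda(t^u)b_-$ is integral exactly for $u\leq u_-$, with non-zero reduction exactly for $u=u_-$. If $u_+\geq u_-$, the orbit contains no flagged model. If $u_+<u_-$, it contains exactly one positively flagged model, at $u=u_+$, and exactly one negatively flagged model, at $u=u_-$. Matching these two gives the bijection.
\end{proof}

\end{document}
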